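\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}\newcommand{\bl}{\mathbf l}\newcommand{\bs}{\mathbf s}
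\newcommand{\wt}{\widetilde}

\begin{document}
\title{\scshape The Voronoi formula and its gamma factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K{\i}ral and Zhou deduced the Voronoi formula of level one from the functional equations of Dirichlet twists, with an arbitrary meromorphic function in place of the gamma factor. We extend their theorem to every level, central character and modulus, and to $L$-functions with poles. In degree three we determine everything to which their theorem applies, assuming polynomial growth in vertical strips. The arbitrary function must be the gamma factor of a representation of $\GL(3,\R)$, and the coefficients must be automorphic. This follows from a converse theorem of Weil's type for $\GL(3)$ in which neither the gamma factor nor the bad Euler factors are specified.
\end{abstract}

\section{Introduction}

A Voronoi formula converts a sum of Fourier coefficients against an additive character into a dual sum against Kloosterman sums. For cusp forms of level one on $\GL(N)$, $N\ge3$, it is due to Miller and Schmid \cite{MS1,MS2}; see also \cite{GL} and the balanced version \cite{MZ}. Ramified cusp forms were treated adelically by Ichino and Templier \cite{IT} and by Corbett \cite{C}, and Jiang and Li \cite{JL} gave another proof. Zhou \cite{Z} obtained classical formulas on $\GL(3)$ when the modulus is a multiple of the level or is prime to it.

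K{\i}ral and Zhou \cite[Theorem 1.3]{KZ} showed that automorphy need not be assumed. They start from numbers $A(m_1,\dots,m_{N-1})$ of moderate growth obeying the Hecke relations. They assume that for each primitive character $\chi$, of conductor $c^*$ and with $\chi(-1)=\pm1$, the twisted $L$-function is entire and satisfies
\begin{equation}\label{KZFE}
L(s,F\times\chi)=G_\pm(s)\,\tau(\chi)^N{c^*}^{-Ns}L(1-s,\wt F\times\bar\chi).
\end{equation}
The formula of Miller and Schmid then follows. Here $G_+$ and $G_-$ may be any two meromorphic functions.

We improve this theorem in two ways. First, we remove the restrictions to level one and to entire $L$-functions. Theorem \ref{thmA} gives one formula, of the classical shape, for all levels and all moduli. Second, for $N=3$ we strengthen the conclusion to automorphy and show that $G_\pm$ has to be a gamma factor (Theorem \ref{thmB} and Corollary \ref{cor}).

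The second result does not follow from the converse theorems of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS1} or of Cogdell and Piatetski-Shapiro \cite{CPS}. Those begin with a representation of $\GL(3,\R)$, which is needed even to write down the candidate automorphic form. The closest earlier results known to us are in degree two. Kaczorowski and Perelli \cite{KP} treat conductor one, and Booker, Farmer and Lee \cite{BFL} treat Voronoi formulas of arbitrary level. Both allow any product of gamma functions of total degree two. We assume nothing about the shape or the degree of $G_\pm$.

The method is as follows. As in \cite{JPSS1}, the Voronoi formula identifies two series, each invariant under the rational points of a mirabolic subgroup of $\GL(3)$. We pass back and forth between them along a commutator relation among rational unipotent matrices, and let these matrices tend to the identity. The limit is a Serre relation, which says that $G_\pm(s)/G_\mp(s+1)$ is a cubic with periodic coefficients. Growth conditions then determine $G_\pm$ up to a trigonometric polynomial. A braid relation, tested on rapidly oscillating vectors, determines that polynomial up to a constant. Expansions in a small parameter were used in degree two in \cite{B1,KP}, and oscillating test vectors are used systematically in \cite{NV}.

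\medskip
We state the Voronoi formula first. Let $N\ge3$ and $e(x)=\exp(2\pi ix)$. Let $\psi=\psi_\infty\psi_f$ be the character of $\A/\Q$ with $\psi_\infty(x)=e(-x)$. Let $F=(F_p)$ be a family of irreducible admissible representations of the groups $\GL(N,\Q_p)$. Assume that almost all are unramified, with Satake parameters $O(p^\sigma)$, and that the central characters come from a Dirichlet character. We write $L(s,F\times\chi)$ and $\epsilon(s,F\times\chi)$ for the products of the local factors over all primes.

Let $\cW(F)$ be the restricted tensor product of the $\psi_p$-Whittaker models of the standard modules of the $F_p$. Write $gW$ for the right translate of $W$ by $g$. For positive rationals $m_i$ put
\[
A_W(m_{N-1},\dots,m_1)=W\bigl(\diag(m_1\cdots m_{N-1},\dots,m_{N-1},1)\bigr)\prod_{i=1}^{N-1}m_i^{i(N-i)/2}.
\]
Suppose that $W$ is fixed by the principal congruence subgroup $K(M)\subset\GL(N,\widehat\Z)$. Then $A_W$ grows polynomially and vanishes unless every $m_i\in M^{-1}\Z$. The finitely many arrays $A_{\gamma W}$, $\gamma\in\GL(N,\Z)$, play the role of the expansions at the various cusps.

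For coprime integers $x$ and $c>0$, choose $\bar x\in\Z$ with $x\bar x\equiv1\pmod c$. Let $\gamma_i(x/c)\in\GL(N,\Z)$ have the block
$\left(\begin{smallmatrix}-\bar x&(1-x\bar x)/c\\c&x\end{smallmatrix}\right)$
in rows and columns $i,i+1$. Let $(a,c)=1$ and let $\mathbf q=(q_1,\dots,q_{N-2})$ consist of positive integers. Put $c_0=c$, $x_0=\bar a$ and $\bar x_0=a$. Let $\mathbf c=(c_1,\dots,c_{N-2})$ run over the tuples of positive integers with
\begin{equation}\label{div}
c_i\mid Mq_ic_{i-1},\qquad\text{and put}\quad d_i=q_ic_{i-1}/c_i .
\end{equation}
Define
\[
K^\pm(n,\mathbf c)=\frac1{M^{N-2}}\sum_{\substack{x_i\bmod Mc_i,\ (x_i,c_i)=1\\ 1\le i\le N-2}}
e\Bigl(\pm\frac{n\bar x_{N-2}}{c_{N-2}}-\sum_{i=1}^{N-2}\frac{d_i\bar x_{i-1}x_i}{c_{i-1}}\Bigr)A_{\gamma W}(n,d_{N-2},\dots,d_1),
\]
where $\gamma=\diag(1,\dots,1,\pm1)\,\gamma_{N-1}(x_{N-2}/c_{N-2})\cdots\gamma_1(x_0/c_0)$.

\begin{theorem}[Voronoi formula for any level and modulus]\label{thmA}
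Let $G_\pm$ be meromorphic. Suppose that for every primitive $\chi$, with $\chi(-1)=\pm1$, both $L$-functions in
\begin{equation}\label{FE}
L(s,F\times\chi)=G_\pm(s)\,\epsilon(s,F\times\chi)L(1-s,\wt F\times\bar\chi)
\end{equation}
continue meromorphically to $\C$, and that this equation holds. Then, for all $W,M,a,c,\mathbf q$ as above, the series over $0<n\in M^{-1}\Z$ in the following formula continue meromorphically, and
\begin{multline}\label{Vor}
\sum_n\frac{A_W(q_{N-2},\dots,q_1,n)}{n^s}\,e\Bigl(\frac{\bar an}c\Bigr)\\
=\sum_\pm\frac{G_+(s)\mp(-1)^NG_-(s)}{2\,c^{Ns-1}}\sum_{\mathbf c}\ \prod_{i=1}^{N-2}\frac{d_i^{(N-i)s-1}}{q_i^{(N-1-i)s}}\ \sum_n\frac{K^\pm(n,\mathbf c)}{n^{1-s}}.
\end{multline}
The poles of the left side lie among those of the $L(s,F\times\chi)$ with $c^*\mid Mc$. Conversely, these continuations and identities imply \eqref{FE} for all $\chi$.
\end{theorem}

An array satisfying the Hecke relations is given by Schur polynomials, so it equals $A_W$ for an unramified $F$ and its spherical vector $W$. Then $M=1$ and $\gamma W=W$. The substitution $x_i\mapsto(-1)^ix_i$ gives
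\[
K^\pm(n,\mathbf c)=A(n,d_{N-2},\dots,d_1)\Kl(a,\pm(-1)^Nn,c;\mathbf q,\mathbf d)
\]
in the notation of \cite{KZ}. So Theorem \ref{thmA} contains \cite[Theorem 1.3]{KZ}.

Now let $N=3$. For the next theorem no representation is given at the bad primes or at infinity. Let $\omega$ be a Dirichlet character modulo $M\ge1$. For $p\nmid M$ let $\alpha_1(p),\alpha_2(p),\alpha_3(p)$ be complex numbers of size $O(p^\sigma)$ with product $\omega(p)$. For $m\mid M^\infty$ let $\beta(m),\wt\beta(m)$ be complex numbers of size $O(m^\sigma)$, with $\beta(1)=\wt\beta(1)=1$. Put
\[
L(s,\chi)=\sum_{m\mid M^\infty}\frac{\beta(m)\chi(m)}{m^s}\ \prod_{p\nmid M}\prod_{j=1}^3\Bigl(1-\frac{\alpha_j(p)\chi(p)}{p^s}\Bigr)^{-1},
\]
and define $\wt L(s,\chi)$ in the same way from $\wt\beta(m)$ and $\alpha_j(p)^{-1}$. We call an entire function \emph{moderate} if it is polynomially bounded in each vertical strip.

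\begin{theorem}[The gamma factor in degree three]\label{thmB}
Let $G_+$ and $G_-$ be any meromorphic functions. Suppose that for all but finitely many primitive $\chi$ of conductor $c^*$ prime to $M$, the functions $L(s,\chi)$ and $\wt L(s,\bar\chi)$ are entire and moderate, and
\begin{equation}\label{FE3}
L(s,\chi)=G_\pm(s)\,\omega(c^*)\chi(M)\tau(\chi)^3(M{c^*}^3)^{-s}\,\wt L(1-s,\bar\chi),\qquad\chi(-1)=\pm1.
\end{equation}
Then there are an automorphic representation $\pi$ of $\GL(3,\A)$ and a constant $C\ne0$ such that $\pi_p$ is unramified with Satake parameters $\alpha_j(p)$ for every $p\nmid M$, and
\[
G_+(s)=C\gamma(s,\pi_\infty,\psi_\infty),\qquad G_-(s)=C\gamma(s,\pi_\infty\otimes\sgn,\psi_\infty).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $F$ and $G_\pm$ satisfy the hypotheses of \cite[Theorem 1.3]{KZ} with $N=3$, the twisted $L$-functions of $F$ and $\wt F$ being entire and moderate. Then $F$ comes from a cuspidal automorphic representation $\pi$ of level one, and $G_+$, $G_-$ are the gamma factors of $\pi_\infty$, $\pi_\infty\otimes\sgn$.
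\end{corollary}

\begin{remark}[The structure of this article]
Theorem \ref{thmB} is the main result. Section \ref{s2} recalls the local theory. Section \ref{s3} proves Theorem \ref{thmA} by Fourier inversion and an explicit evaluation of the local integrals that also occur in \cite{IT,C}. Section \ref{s4} proves Theorem \ref{thmB} and Corollary \ref{cor}.
\end{remark}

\begin{remark}
Moderate growth is the condition used to pass from \eqref{Vor} to a summation formula with smooth weights. We require no uniformity in $\chi$. The Gauss sums in \eqref{FE3} remain a hypothesis. For $\GL(2)$ they can be dispensed with \cite{B2,AK}, but we do not achieve this for $\GL(3)$. We prove nothing about the shape of $G_\pm$ when $N\ge4$.
\end{remark}

\begin{example}[Rankin--Selberg convolutions]
Let $F_1,F_2$ be cuspidal representations of any levels, with central characters of finite order. Define $F_p$ by tensoring their local parameters \cite{HT}. Theorem \ref{thmA} applies, also when $F_2=\wt F_1$ and there is a pole. Isobaric sums containing Dirichlet characters are covered as well.
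\end{example}

\begin{example}[Artin $L$-functions]
Let $F_p$ correspond to the restriction at $p$ of an $N$-dimensional Artin representation of $\Q$. Then \eqref{FE} is known. So \eqref{Vor} holds for every modulus, without Artin's conjecture.
\end{example}

\section{Background on Whittaker functions}\label{s2}

Let $\cU\subset\GL(N)$ be the upper unipotent group, and let $\psi(u)$ be $\psi$ of the sum of the superdiagonal entries of $u\in\cU$. Put $\ba(y)=\diag(y,1,\dots,1)$ and $\bb(y)=\diag(1,\dots,1,1/y)$. Let $\bu_i(v)$, $\bl_i(v)$, $\br_i(v)$ have the blocks
\[
\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&v\end{pmatrix}
\]
in rows and columns $i,i+1$. For a Whittaker function $W$ over $\R$, $\Q_p$ or $\A_f$, set
\[
\phi_W(y)=|y|^{\frac{1-N}2}W(\ba(y)),\qquad
\wt\phi_W(y)=|y|^{\frac{1-N}2}\int W\bigl(\bb(y)\br_{N-1}(v_{N-2})\cdots\br_2(v_1)\br_1(0)\bigr)\,dv,
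\]
and write $Z(s,\phi,\chi)=\int\phi(y)\chi(y)|y|^s\,d^\times y$.

\begin{lemma}[Local functional equation; {\cite[Theorem 2.7, \S9]{JPSS2}, \cite{JS2}, \cite[\S2]{J}}]\label{local}
Let $\pi$ be a standard module of $\GL(N,\Q_p)$, or a smooth representation of $\GL(N,\R)$ induced from quasi-characters and essentially discrete series. Let $W$ be the Whittaker function of a vector $f\in\pi$. Then the quotients $Z(s,\phi_W,\chi)/L(s,\pi\times\chi)$ and $Z(s,\wt\phi_W,\chi^{-1})/L(s,\wt\pi\times\chi^{-1})$ are entire, and
\[
Z(1-s,\wt\phi_W,\chi^{-1})=\chi(-1)^{N-1}\gamma(s,\pi\times\chi,\psi)Z(s,\phi_W,\chi).
\]
Over $\Q_p$ the quotients are polynomials in $p^{\pm s}$. The first equals $1$ for some $W$, and both equal $1$ for normalized unramified data. Over $\R$, on a vertical strip with neighbourhoods of the poles removed, $Z(s,\phi_W,\chi)$ is bounded by a continuous seminorm of $f$.
\end{lemma}

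To recognize the dual integral of these references, move the variables $v_i$ to the right of the transpositions. They become the entries $(1,3),\dots,(1,N)$ of a unipotent matrix. We also use the usual gauge estimates for Whittaker functions \cite{JPSS1,J}.

We identify primitive Dirichlet characters with idele class characters of finite order. Let $\phi$ be a function on $\A_f^\times=\Q_{>0}\times\widehat\Z^\times$, invariant under an open subgroup of $\widehat\Z^\times$. Assume that in the rational variable it has polynomial growth and its support has bounded denominators. Orthogonality of characters gives, for $\Re s$ large,
\begin{equation}\label{orth}
D(s,\delta,\phi):=\sum_{y\in\Q^\times}\phi(y)\sgn(y)^\delta|y|_\infty^{-s}=2\sum_{\chi(-1)=(-1)^\delta}Z(s,\phi,\chi),\qquad\delta\in\Z/2\Z.
\end{equation}
Only finitely many terms on the right are nonzero.

\section{The Voronoi formula}\label{s3}

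\subsection{The dual function}

Let $t=\diag(t_1,\dots,t_N)$, where $t_1=t_2$, $t_{i+1}/t_{i+2}=q_i$ and $t_N=1$. Put $W'=\bu_1(\bar a/c)tW$ and $\Delta=\prod_iq_i^{(i+1)(N-1-i)/2}$. For rational $n>0$ we have
\begin{equation}\label{left}
\Delta\,\phi_{W'}(n)=A_W(q_{N-2},\dots,q_1,n)\,e(\bar an/c).
\end{equation}

\begin{lemma}\label{dual}
For rational $y>0$,
\[
\frac{\Delta\,\wt\phi_{W'}(\pm y)}y=\sum_{\mathbf c}\frac{c\,K^\pm(n,\mathbf c)}{n\,d_1\cdots d_{N-2}},\qquad\text{where $n$ is defined by}\quad y=\frac n{c^N}\prod_{i=1}^{N-2}\frac{d_i^{N-i}}{q_i^{N-1-i}}.
\]
\end{lemma}

\begin{proof}
Put $\rho_0=1$ and $\rho_i=q_1\cdots q_i/(c_0\cdots c_{i-1})$. We evaluate the integrand at rational points, written successively as $v_i=\rho_ix_i/c_i$ with $c_i>0$ and $(x_i,c_i)=1$. Also put $v_0=\bar a/c$. We use
\[
\begin{pmatrix}0&1\\1&\rho x/c\end{pmatrix}\begin{pmatrix}\rho&\\&1\end{pmatrix}
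=\begin{pmatrix}1&c\bar x/\rho\\&1\end{pmatrix}\begin{pmatrix}c&\\&\rho/c\end{pmatrix}\begin{pmatrix}-\bar x&(1-x\bar x)/c\\c&x\end{pmatrix}.
\]
Suppose $u\in\cU$ lies in the upper left $\GL(i+1)$. Conjugation by $\br_{i+1}(v)$ moves the entries of $u$ above the diagonal in column $i+1$ to column $i+2$, and leaves $-v$ times those entries in their place. By induction,
\[
\br_i(v_{i-1})\cdots\br_1(v_0)\,t=u^{(i)}t^{(i)}\gamma_i(x_{i-1}/c_{i-1})\cdots\gamma_1(x_0/c_0),
\]
where
\[
t^{(i)}=\diag\bigl(t_2c_0,\dots,t_{i+1}c_{i-1},\,t_1/(c_0\cdots c_{i-1}),\,t_{i+2},\dots,t_N\bigr).
\]
Here $u^{(i)}\in\cU\cap\GL(i+1)$ has $(j,j+1)$ entry $-d_j\bar x_{j-1}x_j/c_{j-1}$ for $j<i$, and $(i,i+1)$ entry $c_{i-1}\bar x_{i-1}/\rho_{i-1}$.

With $v_1,\dots,v_{i-1}$ fixed, change $v_i$ by an element of $M\rho_i\widehat\Z$. This multiplies the argument of $W$ on the right by an element of $K(M)$. It multiplies it on the left by a unipotent matrix whose superdiagonal entries lie in $M q_i\widehat\Z$. So the integrand is unchanged. The integral over $v_i$ is therefore $(M\rho_i)^{-1}$ times a sum over $x_i/c_i\in\Q/M\Z$.

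The ratios of consecutive entries of $\bb(y)t^{(N-1)}$ are $d_1,\dots,d_{N-2}$ and $n=yc_{N-2}^2/\rho_{N-2}$. The support of $A_{\gamma W}$ imposes \eqref{div}. The value of $\psi_f$ on $\bb(\pm y)u^{(N-1)}\bb(\pm y)^{-1}$ is the exponential in $K^\pm$. Hence
\[
\wt\phi_{W'}(\pm y)=\sum_{\mathbf c}(y/n)^{\frac{N-1}2}K^\pm(n,\mathbf c)\prod_{i=1}^{N-2}\rho_i^{-1}d_i^{-i(N-i)/2}.
\]
Finally substitute $c_i=c\,q_1\cdots q_i/(d_1\cdots d_i)$. This gives the stated relation between $y$ and $n$. It also shows that in $\Delta(y/n)^{(N-3)/2}\prod_i\rho_i^{-1}d_i^{-i(N-i)/2}$ the exponents of $c$, $q_i$, $d_i$ are $1$, $0$, $-1$.
\end{proof}

\subsection{Equivalence of \eqref{FE} and \eqref{Vor}}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{left} and Lemma \ref{dual}, formula \eqref{orth} applies to $\phi_W$ and $\wt\phi_W$ for every $W\in\cW(F)$. By Lemma \ref{local}, in the respective half-planes of convergence,
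\begin{equation}\label{zeta}
\begin{split}
Z(s,\phi_W,\chi)&=E(s)L(s,F\times\chi),\\
Z(1-s,\wt\phi_W,\bar\chi)&=\chi(-1)^{N-1}E(s)\,\epsilon(s,F\times\chi)L(1-s,\wt F\times\bar\chi),
\end{split}
\end{equation}
with the same polynomial $E$ in finitely many $p^{\pm s}$. So \eqref{FE} and \eqref{orth} give
\begin{equation}\label{DD}
D(s,\delta,\phi_W)=(-1)^{\delta(N-1)}G(s,\delta)D(1-s,\delta,\wt\phi_W),
\end{equation}
where $G(s,0)=G_+(s)$ and $G(s,1)=G_-(s)$. Apply this to $W'$ and average over $\delta$. By \eqref{left} and Lemma \ref{dual}, the result is \eqref{Vor}. The claim about poles follows from \eqref{orth}, because $\phi_{W'}$ is invariant under units congruent to $1$ modulo $Mc$.

For the converse fix $\chi$ and choose $W$ with $E=1$. After averaging we may assume that $\ba(u)W=\chi(u)^{-1}W$ for $u\in\widehat\Z^\times$. Then \eqref{Vor}, with $c=q_i=1$ and $\bar a=0$, reads
\[
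Z(s,\phi_W,\chi)=\chi(-1)^{N-1}G_\pm(s)Z(1-s,\wt\phi_W,\bar\chi).
\]
By \eqref{zeta} this is \eqref{FE}.
\end{proof}

\section{The gamma factor}\label{s4}

We now assume the hypotheses of Theorem \ref{thmB}. Twist all the data by an even primitive character $\chi_0$ of large prime conductor $p_0$. Since $\tau(\chi\chi_0)=\chi(p_0)\chi_0(c^*)\tau(\chi)\tau(\chi_0)$, this preserves \eqref{FE3}, with $M$, $\omega$ replaced by $Mp_0^3$, $\omega\chi_0^3$ and with $G_\pm$ multiplied by one constant. It also removes the exceptional characters. So we assume that $M>1$ and that there are no exceptions. The twist is undone in Section \ref{s44}.

Put $\kappa=-2\pi i$, so that $\psi_\infty(x)=e^{\kappa x}$. Write $t=\Im s$ and
\[
\bs=(s,\delta)\in\C\times\Z/2\Z,\qquad\bs+j=(s+j,\delta+j).
\]
Let $\sigma_1$ denote a large positive number. Applying \eqref{FE3} to one even and one odd character gives three facts.
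\begin{itemize}
\item[(G1)] $G$ is a quotient of moderate entire functions.
\item[(G2)] $G$ has no zeros in $\Re s\ge\sigma_1$. In $\Re s\le-\sigma_1$ it is holomorphic and polynomially bounded in vertical strips.
\item[(G3)] In each vertical strip, the integral of $\bigl|\log|G|\bigr|$ over the unit disc about $s$ is $O(\log(2+|t|))$.
\end{itemize}
For (G3), apply the sub-mean value inequality to $\log|L|$ and $\log|\wt L|$ on large discs centred on $\Re s=\sigma_1$. These functions are bounded below at the centre, and are at most $O(\log(2+|t|))$ on the disc.

\subsection{Two mirabolic series}

Let $P\subset\GL(3)$ consist of the matrices with last row $(0,0,1)$, and $Q$ of those with first column ${}^t(1,0,0)$. Functions on $P$ or $Q$ will transform by $\psi$ under $\cU$ on the left. We extend functions on $Q$ to scalar multiples of $Q$ by the character $\omega$. The cosets that are not upper triangular are then represented by
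\begin{equation}\label{cells}
\ba(y)\br_1(x)\ba(n)=\begin{pmatrix}0&y&0\\n&x&0\\0&0&1\end{pmatrix},\qquad
\bb(y)\br_2(x)\ba(n)=\begin{pmatrix}n&0&0\\0&0&1\\0&1/y&x/y\end{pmatrix}
\end{equation}
respectively, with $y,n\ne0$. A function $w(y,x,n)$ defines a function on $P$ or on $Q$, taken to be zero on the upper triangular matrices. Matrix multiplication gives
\begin{align}
(\bl_1(\varepsilon)w)(y,x,n)&=\psi(\varepsilon y/n')\,w(yn/n',x,n'),&n'&=n+\varepsilon x,&&\text{on }P,\label{flowP}\\
(\bl_2(\varepsilon)w)(y,x,n)&=\psi(\varepsilon y/d)\,\omega(d)^{-1}w(y/d^2,x/d,nd),&d&=1+\varepsilon x,&&\text{on }Q.\label{flowQ}
\end{align}

Let $\Q_M=\prod_{p\mid M}\Q_p$ and $\Z_M=\prod_{p\mid M}\Z_p$. Define $\Z_M^\times$-invariant functions on $\Q_M^\times$ by $\phi_M(m)=\beta(m)$ and $\wt\phi_M(m/M)=\wt\beta(m)/M$ for $m\mid M^\infty$, and by zero on the other cosets. Put
\[
W_M^P=|y|\,\phi_M(y)\mathbf 1_{\Z_M}(x)\mathbf 1_{\Z_M^\times}(n),\qquad
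W_M^Q=|y|\,\wt\phi_M(y)\mathbf 1_{\Z_M}(x)\mathbf 1_{\Z_M^\times}(n).
\]
By \eqref{flowP} and \eqref{flowQ} these are fixed by $\bl_1(M\Z_M)$ and $\bl_2(M\Z_M)$ respectively. The function $W_M^P$ is also fixed by the upper triangular matrices in $P(\Z_M)$.

Let $\cW^M$ be the restricted product over $p\nmid M$ of the Whittaker models attached to the $\alpha_j(p)$, and let $W^\circ$ be its normalized spherical vector. For $W\in\cW^M$ put $W^P=W_M^P\otimes W$ and $W^Q=W_M^Q\otimes W$. For functions $w$ on $P(\R)$ and $w'$ on $Q(\R)$ define
\[
\Theta_P(w,W)=\sum_{\gamma\in\cU(\Q)\backslash P(\Q)}w(\gamma)W^P(\gamma),\qquad
\Theta_Q(w',W)=\sum_{\gamma\in\cU(\Q)\backslash Q(\Q)}w'(\gamma)W^Q(\gamma).
\]
For $\varepsilon\in\Q\cap M\Z_M$, reindexing the sums gives
\begin{equation}\label{inv}
\Theta_P(\bl_1(\varepsilon)w,\bl_1(\varepsilon)W)=\Theta_P(w,W),\qquad
\Theta_Q(\bl_2(\varepsilon)w',\bl_2(\varepsilon)W)=\Theta_Q(w',W).
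\end{equation}

A coset $\gamma\in\cU\backslash P$ is determined by its row $r(\gamma)=(\gamma_{21},\gamma_{22})$ and by $z(\gamma)=\det\gamma$. For $\gamma\in Q$ we take $r$ and $z$ of $J\,{}^t\gamma^{-1}J\in P$, where $J$ is the antidiagonal permutation matrix. In the coordinates \eqref{cells}, $(r;z)$ is $(n,x;-ny)$ on $P$ and $(n,-nx;-n^2y)$ on $Q$. Put $\|\gamma\|=1+|r(\gamma)|+|z(\gamma)|$.

\begin{lemma}\label{height}
For each $W\in\cW^M$ there are positive integers $B$ and $M_1$ with the following property. Let $g\in\GL(3,\Q)$ be such that $kg$ and $kg^{-1}$ are integral. For rational $\gamma$, the values $(gW)^P(\gamma)$ and $(gW)^Q(\gamma)$ vanish unless $r(\gamma)$ and $z(\gamma)$ have denominators dividing $M_1k^6$, and they are $O(k^B(1+|z(\gamma)|)^B)$. Consequently, after enlarging $B$,
\begin{equation}\label{bound}
\Theta_P(w,gW)\ll_Wk^B\sup_\gamma|w(\gamma)|\,\|\gamma\|^B,
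\end{equation}
and the same holds for $\Theta_Q$.
\end{lemma}

\begin{proof}
We treat $P$; the other case is symmetric. Write $\gamma=\diag(m_1m_2,m_2,1)\gamma_0$ modulo $\cU(\Q)$, with $\gamma_0\in P(\Z)$ and $m_i>0$. Let $W$ have level $M_0$. Then $gW$ has level dividing $M_0k^2$, so a nonzero value requires $m_1,m_2\in(MM_0k^2)^{-1}\Z$. This gives the denominators, and also $m_1m_2\ll k^2|z(\gamma)|$.

Now write $\gamma_0g$ as an upper triangular rational matrix times an element of $\GL(3,\Z)$. The diagonal entries and their inverses lie in $k^{-1}\Z$. There are only finitely many translates of $W$ by $\GL(3,\Z)$. Their polynomial growth, and that of $\beta$, give the bound.
\end{proof}

We next express both series by Mellin transforms. For $x\in\Q$ and $n\in\Q^\times$ define functions of $y\in\A_f^\times$ by
\[
\phi_{x,n}(y)=|y|^{-1}W^P(y,x,n),\qquad\wt\phi_{x,n}(y)=|y|^{-1}\int_{\A_f}W^Q(y,v,n)\psi_f(-xv)\,dv.
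\]
Put $D_{x,n}(\bs)=D(s,\delta,\phi_{x,n})$ and $\wt D_{x,n}(\bs)=D(1-s,\delta,\wt\phi_{x,n})$.

Away from $M$, these two functions of $y$ are $\phi_{W'}$ and $\wt\phi_{W'}$ for $W'=\br_1(x)\ba(n)W$. Indeed, moving $\bu_1(x)$ to the left of $\br_2(v)$ produces the factor $\psi(-xv)$. At $M$ only unramified characters contribute. For those, the zeta integrals of $\phi_M$ at $s$ and of $\wt\phi_M$ at $1-s$ are
\[
\sum_m\beta(m)\chi(m)m^{-s}\qquad\text{and}\qquad\chi(M)M^{-s}\sum_m\wt\beta(m)\bar\chi(m)m^{s-1}.
\]
The product of the $\epsilon$-factors at the primes $p\nmid M$ is $\omega(c^*)\tau(\chi)^3{c^*}^{-3s}$. So \eqref{FE3} and the proof of \eqref{DD} give the Voronoi formula
\begin{equation}\label{V3}
D_{x,n}(\bs)=G(\bs)\wt D_{x,n}(\bs),
\end{equation}
in which both series are entire and moderate. They vanish unless $(x,n)$ lies in a fixed lattice.

By Lemma \ref{height}, $D_{x,n}$ on $\Re s=\sigma_1$ and $\wt D_{x,n}$ on $\Re s=-\sigma_1$ are polynomially bounded in $(x,n)$. For the latter, note that the integrand defining $\wt\phi_{x,n}$ is locally constant and supported in $v\in(M_1n)^{-1}\widehat\Z$. By (G2) and the Phragm\'en--Lindel\"of principle, $D_{x,n}$ is polynomially bounded in $(t,x,n)$ throughout $|\Re s|\le\sigma_1$.

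At the real place put
\begin{align*}
\widehat w(\bs;x,n)&=\int w(y,x,n)\sgn(y)^\delta|y|^{s-1}d^\times y,\\
(w')^\vee(\bs;x,n)&=\iint w'(y,v,n)\psi_\infty(-xv)\sgn(y)^\delta|y|^{-s}\,dv\,d^\times y.
\end{align*}
Apply Mellin inversion in $y$, after adelic Poisson summation in $x$ in the case of $\Theta_Q$. We get
\begin{equation}\label{mellin}
\Theta_P(w,W)=\sum_{x,n,\delta}\frac1{4\pi i}\int_{(\sigma_1)}\widehat w\,D_{x,n}\,ds,\qquad
\Theta_Q(w',W)=\sum_{x,n,\delta}\frac1{4\pi i}\int_{(-\sigma_1)}(w')^\vee\wt D_{x,n}\,ds.
\end{equation}
Upper triangular cosets do not contribute, since $W^P_M$ and $W^Q_M$ vanish on them. In every use below, $\widehat w$ and $(w')^\vee$ decay rapidly in $(t,x,n)$, so the convergence is absolute.

\subsection{A difference equation}

\begin{proposition}\label{cubic}
There are $\lambda_1,\lambda_2,\lambda_3\in\C$ with sum zero such that
\[
R(\bs):=G(\bs)/G(\bs+1)=\kappa^{-3}(s-\lambda_1)(s-\lambda_2)(s-\lambda_3).
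\]
\end{proposition}

\begin{proof}
\emph{Step 1: two operators.} Let $\mathcal S_0$ be the space of Schwartz functions on $\R$ that vanish to infinite order at $0$. The transform $\varphi\mapsto\widehat\varphi$ identifies it with the entire functions of $\bs$ that decay rapidly in vertical strips. Let $\cT=\mathcal S_0\otimes\mathcal S(\R)\otimes C_c^\infty(\R^\times)$, the algebraic tensor product in the variables $y,x,n$. Its elements are smooth on $P(\R)$ and on $Q(\R)$, and decay faster than any power of $\|\gamma\|$.

Define $T$ by $(Tw)^\vee=G\widehat w$. Shifting the contour in \eqref{mellin} and using \eqref{V3} gives
\begin{equation}\label{PQ}
\Theta_P(w,W)=\Theta_Q(Tw,W)\qquad\text{whenever }w,Tw\in\cT.
\end{equation}
Put $\theta=y\partial_y$ and $\nu=n\partial_n$. The derivatives of \eqref{flowP} and \eqref{flowQ} at $\varepsilon=0$ are
\[
X_1=\frac xn(\nu-\theta)+\frac{\kappa y}n,\qquad X_2'=-x^2\partial_x+x(\nu-2\theta)+\kappa y.
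\]
We have $\widehat{y\varphi}(\bs)=\widehat\varphi(\bs+1)$ and $\widehat{\theta\varphi}(\bs)=(1-s)\widehat\varphi(\bs)$. The map $X\mapsto T^{-1}XT$ sends $x,\partial_x,\nu,\theta,y$ to $-\kappa^{-1}\partial_x,\ \kappa x,\ \nu,\ 1-\theta,\ Y$, where
\[
\widehat{Y\varphi}(\bs)=R(\bs-1)\widehat\varphi(\bs-1).
\]
Hence
\[
X_2:=T^{-1}X_2'T=-\kappa^{-1}\mathcal E\partial_x+\kappa Y,\qquad\mathcal E=x\partial_x+\nu+2\theta.
\]
Here all operators act formally on meromorphic Mellin transforms.

In the variable $\bs$, a word in $X_1,X_2$ is a finite sum of shifts multiplied by quotients of moderate functions, by (G1). We can therefore clear denominators. For each $K$ there is a moderate entire function $r_K(\bs)$, not identically zero for either $\delta$, with the following property. Let $w=\varphi(y)\eta(x,n)\in\cT$, where $\widehat\varphi\in r_K\widehat{\mathcal S_0}$. Then $Xw$ and $TXw$ lie in $\cT$ for every word $X$ of length at most $10K$.

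\emph{Step 2: the commutator relation.} Fix $W$, take $B$ from Lemma \ref{height}, and put $K=2B+4$. Let $w$ be as above. Let $\varepsilon=M/k$, with $k\to\infty$ through integers prime to $M$. Put $E_i(\varepsilon)=\sum_{j<K}(\varepsilon X_i)^j/j!$.

For bounded real $v$, right multiplication by $\bl_1(v)$ on $P$, or by $\bl_2(v)$ on $Q$, changes $\|\gamma\|$ by a bounded factor. By Taylor's theorem, replacing $\bl_i(\pm\varepsilon)$ by its Taylor polynomial of degree $K-1$, on a fixed element of $\cT$, causes an error $O(k^{-K})$ in the norm on the right of \eqref{bound}.

Let $g$ be a word in $\bl_1(\pm\varepsilon)$ and $\bl_2(\pm\varepsilon)$, so that $k^2g^{\pm1}$ is integral. Let $X$ be a word of length at most $9K$. Then \eqref{inv} and \eqref{bound} give
\begin{equation}\label{step}
\Theta_P(Xw,gW)=\Theta_P\bigl(E_i(\pm\varepsilon)Xw,\ \bl_i(\pm\varepsilon)gW\bigr)+O(k^{2B-K}),\qquad i=1,2.
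\end{equation}
For $i=2$ we first pass to $\Theta_Q$ by \eqref{PQ}, expand there, and return by \eqref{PQ} term by term.

The group commutator $[\bl_1(\varepsilon),[\bl_1(\varepsilon),\bl_2(\varepsilon)]]$ is a word of length ten, and it equals the identity matrix. The same word in the operators $E_i(\pm\varepsilon)$ is a polynomial in $\varepsilon$ that begins $1+\varepsilon^3[X_1,[X_1,X_2]]$. Apply \eqref{step} ten times, subtract $\Theta_P(w,W)$ and divide by $\varepsilon^3$. In the limit we obtain
\begin{equation}\label{serre}
\Theta_P\bigl([X_1,[X_1,X_2]]w,\ W\bigr)=0.
\end{equation}

\emph{Step 3: the bracket.} Write $\ad=[X_1,\cdot\,]$. Then
\[
\ad\mathcal E=-\frac{\kappa y}n,\qquad\ad^2\mathcal E=\frac{2\kappa xy}{n^2},\qquad
\ad\partial_x=-\frac1n(\nu-\theta),\qquad\ad^2\partial_x=-\frac{2\kappa y}{n^2}.
\]
Since $\mathcal E$ commutes with $y/n^2$, it follows that
\[
\ad^2(\mathcal E\partial_x)=2\kappa yn^{-2}(x\partial_x+\nu-\theta-\mathcal E)=-6\kappa yn^{-2}\theta.
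\]
From $[\theta,Y]=-Y$ we get $\ad Y=(x/n)Y+(\kappa/n)[y,Y]$, and then $\ad^2Y=\kappa^2n^{-2}[y,[y,Y]]$. Thus $[X_1,[X_1,X_2]]=n^{-2}S$, where $S=6y\theta+\kappa^3[y,[y,Y]]$ acts on the variable $y$ only. Explicitly,
\[
\widehat{S\varphi}(\bs)=\Bigl(\kappa^3\bigl(R(\bs+1)-2R(\bs)+R(\bs-1)\bigr)-6s\Bigr)\widehat\varphi(\bs+1).
\]

Fix $\delta$. As in the converse part of Theorem \ref{thmA}, choose $W$ with $D_{0,1}(s,\delta)=2L(s,\chi)\not\equiv0$. Choose $\eta$ to isolate the lattice point $(x,n)=(0,1)$, and choose $\varphi\neq0$ of parity $\delta+1$. We may replace $\varphi(y)$ by $\varphi(y/h)$ for any $h>0$. So \eqref{serre} and \eqref{mellin} give
\[
\int_{(\sigma_1)}\widehat{S\varphi}(\bs)D_{0,1}(\bs)h^s\,ds=0\qquad\text{for all }h>0.
\]
Hence $\widehat{S\varphi}=0$. For both values of $\delta$, the second difference of $\kappa^3R$ is therefore $6s$. This means that
\[
\kappa^3R(\bs)=s^3+b_1(\bs)s+b_0(\bs),
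\]
with $b_0,b_1$ meromorphic and invariant under $\bs\mapsto\bs+1$.

\emph{Step 4: the coefficients are constant.} Suppose that $b_0$ or $b_1$ has a pole at $\bs_0$. Then $R$ has a pole at $\bs_0+j$ for all integers $j$ but at most one. Since $G(\bs+1)=G(\bs)/R(\bs)$, the function $G$ vanishes at $\bs_0+j$ for large $j$, contrary to (G2). So $b_0$, $b_1$ and $R$ are entire.

By (G3) and the subharmonicity of $\log|R|$, the function $R$ is moderate. So are $b_0$ and $b_1$, which are polynomial combinations of $1$, $R(\bs)$ and $R(\bs+1)$. A moderate entire function of period $2$ is constant.
\end{proof}

The gamma factor of $\sgn^\delta$ is
\[
\gamma(\bs)=2i^{-\delta}(2\pi)^{s-1}\Gamma(1-s)\sin\tfrac\pi2(s+\delta),\qquad\text{and}\qquad\gamma(\bs)/\gamma(\bs+1)=s/\kappa .
\]
Define $h$ by
\begin{equation}\label{h}
G_+(s)=h(s)\,(2\pi)^{3s}\prod_{j=1}^3\Gamma(1-s+\lambda_j).
\end{equation}
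Proposition \ref{cubic} gives $h(s+2)=-h(s)$. By (G2) and Stirling's formula, $h$ is entire and $h(s)\ll e^{3\pi|t|/2}(1+|t|)^{O(1)}$. Hence $h$ is a linear combination of $e^{\pm\pi is/2}$ and $e^{\pm3\pi is/2}$.

Let $\Pi$ be a principal series of $\GL(3,\R)$, induced from the characters $|\cdot|^{-\lambda_j}\sgn^{\delta_j}$ of the lower triangular group. Choose the signs so that its central character is $\omega_\infty$. Its twisted gamma factor $\gamma_\Pi(\bs)=\prod_j\gamma(s-\lambda_j,\delta+\delta_j)$ satisfies the same difference equation as $G$. So there are constants $C_\pm$ such that, for both $\delta$,
\begin{equation}\label{limits}
G(\bs)/\gamma_\Pi(\bs)=C_\pm+O(e^{-\pi|t|})\qquad(t\to\pm\infty).
\end{equation}
At this stage $G$ could still be, for instance, the factor of a discrete series of non-integral weight. We exclude this next.

\subsection{Comparison of the two limits}

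For a smooth vector $f\in\Pi$, we write $f$ for its Whittaker function $W_f$ in the arguments of $\Theta_P$ and $\Theta_Q$. Both series converge absolutely and are continuous in $f$, by the gauge estimates and Lemma \ref{height}. Lemma \ref{local} gives $W_f^\vee=\gamma_\Pi\widehat W_f$.

In the coordinates \eqref{cells} on $P$, the matrix units $e_{13},e_{23},e_{12},e_{22}$ of the Lie algebra act as $\kappa n$, $\kappa x$, $n\partial_x$, $\theta+x\partial_x$. So $\Omega=e_{13}e_{22}-e_{23}e_{12}$ acts as $\kappa n\theta$, and
\begin{equation}\label{kill}
\widehat W_f(\bs;x,n)=0\qquad\text{for }f\in\bigl(\Omega-(1-s)e_{13}\bigr)\Pi.
\end{equation}

Let $|\Re s|\le\sigma_1$, with $s$ away from the poles and $|n|$ bounded below. Lemma \ref{local} and the moderate growth of $\Pi$ bound $\widehat W_f$ by a seminorm of $f$ times a fixed power of $1+|x|+|n|$. Apply this to the images of $f$ under powers of $e_{13}$, $e_{23}$ and $\Omega$. For each $A$ we get a continuous seminorm with
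\begin{equation}\label{decay}
|\widehat W_f(\bs;x,n)|\le\|f\|_A\,(1+|t|+|x|+|n|)^{-A}.
\end{equation}
Choose $\sigma_1$ so that the lines $\Re s=\pm\sigma_1$ avoid the poles. For any constant $C$, \eqref{mellin} and \eqref{V3} give
\begin{equation}\label{diff}
\Theta_P(f,W)-C\Theta_Q(f,W)=\sum_{x,n,\delta}\frac1{4\pi i}\Bigl(\int_{(-\sigma_1)}(G-C\gamma_\Pi)\widehat W_f\wt D_{x,n}\,ds+\oint\widehat W_fD_{x,n}\,ds\Bigr).
\end{equation}
The closed contour is a fixed rectangle around the poles between the two lines. This derivation applies to any induced representation as in Lemma \ref{local} with central character $\omega_\infty$.

For $\varphi\in C_c^\infty(\cU(\R))$ and $k\ge1$, let $f_k\in\Pi$ be the vector supported on the open Bruhat cell with
\[
f_k(u)=\varphi(u)\,\psi_\infty\bigl(k(u_{12}+u_{23})\bigr).
\]
Call a quantity \emph{negligible} if it is $O(k^{-A})$ for every $A$, uniformly for $\varphi$ in bounded sets. Put $\xi_0=e_{21}+e_{32}$ and
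\[
\varrho(g)=(g\xi_0^2g^{-1})_{31}\big/(g\xi_0g^{-1})_{31}.
\]

\begin{lemma}\label{wkb}
Let $g\in\GL(3,\R)$, and suppose that $\varrho(g)$ is finite and $\mp\varrho(g)>0$. There is a neighbourhood of $1$ in $\cU(\R)$ such that, for $\varphi$ supported there and for every $W\in\cW^M$, the difference $\Theta_P(gf_k,W)-C_\pm\Theta_Q(gf_k,W)$ is negligible.
\end{lemma}

\begin{proof}
An element $X$ of the Lie algebra acts on the amplitude $\varphi$ of $gf_k$ as multiplication by $\kappa k\operatorname{tr}(\xi X)$, plus a first order operator independent of $k$. Here $\xi=gu^{-1}\xi_0ug^{-1}$. Since $\xi$ has trace zero, $\xi_{31}\xi_{22}-\xi_{32}\xi_{21}=-(\xi^2)_{31}$. So $\Omega-(1-s)e_{13}$ acts on $\varphi$ as $m+\mathcal R$, where
\[
m(u)=-\kappa k\,\xi_{31}\bigl(\kappa k\varrho(gu^{-1})+1-s\bigr).
\]
The differential operator $\mathcal R$ has coefficients that are $O(k+|s|)$, together with all their derivatives.

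Take the neighbourhood so small that $\xi_{31}$ is bounded away from zero and $\mp\varrho(gu^{-1})\ge\varrho_0>0$ on it. If $\pm t\le\varrho_0k$, then $|m|\gg k(k+|s|)$. By \eqref{kill} we may then replace $\varphi$ by $-\mathcal R(\varphi/m)$ without changing $\widehat W_{gf_k}(\bs;x,n)$. This gains a factor $1/k$ and can be repeated at will.

Each seminorm of $f_k$ grows polynomially in $k$. So \eqref{decay} shows that the range $\pm t\le\varrho_0k$ contributes negligibly to \eqref{diff}. For large $k$ this range includes the closed contour. In the remaining range, $G-C_\pm\gamma_\Pi$ is exponentially small by \eqref{limits}.
\end{proof}

\begin{proposition}\label{equal}
We have $C_+=C_-\ne0$.
\end{proposition}

\begin{proof}
Suppose not. We use the relation
\[
\bl_1(M)\bl_2(2M)\bl_1(M)=\bl_2(M)\bl_1(2M)\bl_2(M).
\]
Let $g$ run over the six matrices obtained as right-hand segments of these two words, including the empty one. The first column of $g^{-1}$ is one of
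\[
v_1={}^t(1,0,0),\qquad v_2={}^t(1,-M,0),\qquad v_3={}^t(1,-2M,2M^2).
\]
The last row of $g$ is one of $(2M^2,2M,1)$, $(0,M,1)$, $(0,0,1)$. These rows are proportional to the dual basis $v_1^*,v_2^*,v_3^*$. Each pair $(v_i^*,v_j)$ with $i\ne j$ occurs exactly once, and we call the corresponding matrix $g_{ij}$. Two matrices with the same $i$ differ on the left by some $\bl_1$, and two with the same $j$ differ by some $\bl_2$. By \eqref{inv}, for any $f$ and $W$ we may therefore write
\[
\Theta_P(g_{ij}f,g_{ij}W)=U_i,\qquad\Theta_Q(g_{ij}f,g_{ij}W)=V_j.
\]

Let $\xi$ be the nilpotent endomorphism given in the basis $v_1,v_2,v_3$ by
\[
\Xi=\begin{pmatrix}-3&1&2\\5&9&-14\\1&5&-6\end{pmatrix},\qquad\Xi^2=16\begin{pmatrix}1&1&-2\\1&1&-2\\1&1&-2\end{pmatrix},\qquad\Xi^3=0.
\]
Put $r=(0,0,1)$, so that $r\xi^2\ne0$. The matrix $g_*\in P(\R)$ with rows $r\xi^2,r\xi,r$ satisfies $\xi=g_*^{-1}\xi_0g_*$. Hence $\varrho(g_{ij}g_*^{-1})=(\Xi^2)_{ij}/\Xi_{ij}$. This is negative for $(i,j)=(1,3)$ and positive for the other five pairs. These conditions are open. By weak approximation we may replace $g_*$ by an element of $P(\Q)$ that satisfies them and has $W_M^P(g_*)\ne0$.

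Take $f=g_*^{-1}f_k$. By Lemma \ref{wkb}, $U_1-C_+V_3$ is negligible, and so is $U_i-C_-V_j$ for the other five pairs. If $C_-=0$, every $U_i$ is negligible. Otherwise $C_+\ne C_-$. The five relations then show that $U_1-C_-V_3$ is negligible. So $V_3$ is negligible, and again so is every $U_i$. One of the $g_{ij}$ is the identity. Hence
\begin{equation}\label{negl}
\Theta_P(g_*^{-1}f_k,W)\text{ is negligible for every }W\in\cW^M,
\end{equation}
for $\varphi$ supported in a fixed neighbourhood of $1$.

We contradict this by computing a Fourier coefficient. Let $\mathbf W=W_{f_k}\otimes g_*W_M^P\otimes W^\circ$. For $u\in\cU(\A)$ put $\Phi(u)=\sum_\gamma\mathbf W(\gamma u)$, the sum being over $\cU(\Q)\backslash P(\Q)$. For integral $k$,
\begin{equation}\label{coef}
\int_{\cU(\Q)\backslash\cU(\A)}\Phi(u)\,\psi\bigl(-k(u_{12}+u_{23})\bigr)\,du=\mathbf W\bigl(\diag(k^2,k,1)\bigr).
\end{equation}
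The group $\cU(\Q)$ is dense in $\cU(\R)\times\cU(\Q_M)$. So there is a relatively compact fundamental domain on which $u_\infty$ is as close to $1$ as we wish and $u_M$ fixes $g_*W_M^P$. On it,
\[
\Phi(u)=\Theta_P(g_*^{-1}u_\infty f_k,\ g_*^{-1}uW^\circ).
\]
Only finitely many vectors $uW^\circ$ occur. The vector $u_\infty f_k$ has the same form as $f_k$, with $\varphi$ translated and multiplied by a constant of modulus one. By \eqref{negl}, the left side of \eqref{coef} is negligible when $\varphi$ has small support.

Now take $\int\varphi=1$ and $k=p^j$ for a prime $p\nmid M$. On the right of \eqref{coef}, the modulus of the archimedean factor is a fixed power of $k$. The factor at $M$ is $W_M^P(g_*)\ne0$. The remaining factor is $p^{-2j}$ times the Schur polynomial
\[
\prod_{a<b}\frac{\alpha_a(p)^{j+1}-\alpha_b(p)^{j+1}}{\alpha_a(p)-\alpha_b(p)},
\]
interpreted by continuity when parameters coincide. This is a nonzero exponential polynomial in $j$, so it is not $O(p^{-Aj})$ for every $A$. We have reached a contradiction.
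\end{proof}

\subsection{Automorphy}\label{s44}

\begin{proposition}\label{rep}
There are a constant $C\ne0$ and an induced representation $\Pi$ of $\GL(3,\R)$, with central character $\omega_\infty$, such that $G=C\gamma_\Pi$. It can be chosen so that $L(s,\Pi\otimes\sgn^\delta)$ and $L(1-s,\wt\Pi\otimes\sgn^\delta)$ have no common pole, for each $\delta$.
\end{proposition}

\begin{proof}
By Proposition \ref{equal}, the two extreme coefficients of $h$ in \eqref{h} are nonzero, and their ratio is the same as for the principal series used above. Thus $h(s)$ is a constant times $\prod_j\sin\frac\pi2(s-\mu_j)$, where
\begin{equation}\label{par}
e^{\pi i(\mu_1+\mu_2+\mu_3)}=\omega(-1).
\end{equation}
By (G2), zeros of $h$ far to the right are cancelled by poles of the gamma functions. So the number of $\mu_j$ in a class modulo $2\Z$ is at most the number of $\lambda_j$ in the corresponding class modulo $\Z$.

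It follows that the multisets $\{\mu_j\}$ and $\{\lambda_j\}$ have at least two elements in common modulo $\Z$. This is clear if the $\mu_j$ occupy at least two classes modulo $\Z$. If they occupy only one, then two of them agree modulo $2\Z$, and it is clear again. Both multisets have sum zero modulo $\Z$, so they coincide modulo $\Z$.

After renumbering, $\mu_j\equiv\lambda_j-\delta_j\pmod2$ with $\delta_j\in\{0,1\}$. The principal series with these signs has central character $\omega_\infty$, by \eqref{par}. Its gamma factor is proportional to $G$ for $\delta=0$. By the difference equation the same holds for $\delta=1$, with the same constant.

A common pole of its $L$-factors requires a pair with $\lambda_i-\lambda_j$ a positive integer and $\mu_i-\mu_j$ odd. If there is no such pair, we are done. Otherwise, permute the $\mu$'s in that class modulo $\Z$ so that the pair consists of the largest and the smallest $\lambda$ in the class. Replace the two characters by the essentially discrete series constituent of the representation of $\GL(2,\R)$ that they induce. This preserves the gamma factors and the central character.

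Let $\lambda_l$ be the third parameter. The first $L$-factor now has poles only in $\{\lambda_j,\lambda_l\}-\Z_{\ge0}$, and the second only in $\{\lambda_i,\lambda_l\}+\Z_{\ge1}$. These sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
From here the argument follows \cite{JPSS1,CPS}. Take $\Pi$ and $C$ from Proposition \ref{rep}. By \eqref{V3} we have $\widehat W_fD_{x,n}=CW_f^\vee\wt D_{x,n}$. By Lemma \ref{local}, a pole of this function would be a pole of both $L$-factors. So it is entire, and \eqref{diff} gives
\[
\Theta_P(f,W)=C\Theta_Q(f,W)\qquad\text{for all }f\in\Pi,\ W\in\cW^M.
\]

Let $\A^M$ be the adeles without the places dividing $M$. For $g\in\GL(3,\A^M)$ put $\Phi(g)=\Theta_P(g_\infty f,g_fW^\circ)$. The computation \eqref{coef} with $k=1$ shows that $\Phi\ne0$ for some $f$. By continuity we may take $f$ to be $\mathrm O(3)$-finite.

Let $\mathcal O=\Q\cap\Z_M$. The invariance properties of $W_M^P$ and $W_M^Q$ show that $\Phi$ is left invariant under $\cU(\mathcal O)$, $\bl_1(M\mathcal O)$ and $\bl_2(M\mathcal O)$. Using the central character as well, it is invariant under diagonal matrices with entries in $1+M\mathcal O$. Commutators supply all lower unipotent matrices congruent to $1$ modulo $M^2\mathcal O$. Elements of $1+M\mathcal O$ are units of $\mathcal O$. So Gaussian elimination shows that $\Phi$ is invariant under every $\gamma\in\GL(3,\mathcal O)$ with $\gamma\equiv1\pmod{M^2}$.

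By weak approximation, $\Phi$ extends to a function on $\GL(3,\Q)\backslash\GL(3,\A)$ that is right invariant under $K(M^2)$. It has an infinitesimal character. It has moderate growth, because $\Theta_P$ is continuous in $f$. So it is an automorphic form, and it has the required Hecke eigenvalues at $p\nmid M$.

Let $\pi$ be an irreducible quotient of the representation generated by $\Phi$. It has the required Satake parameters. Its archimedean component is a subquotient of $\Pi$, and so has the same gamma factors.

It remains to undo the twist by $\chi_0$, which loses only the prime $p_0$. By \cite{L}, the automorphic representations are the constituents of representations induced from cuspidal data. By \cite{JS1}, the data are determined up to order by almost all Satake parameters. So two choices of $p_0$ give the same data. These data are therefore unramified, with the required parameters, at every prime not dividing the original $M$. Take a constituent that is spherical at all those primes. Its archimedean gamma factors depend only on the data.
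\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thmB} with $M=1$. Comparing \eqref{KZFE} with the functional equation of $L(s,\pi)$ gives $C=1$.

Suppose that $\pi$ is not cuspidal. Then $L(s,F)$ is either $\prod_{j=1}^3\zeta(s+z_j)$ or $\zeta(s+z)L(s-z/2,\pi')$, with $\pi'$ unitary cuspidal on $\GL(2)$. The functions $\zeta(s)$ and $L(s,\pi')$ do not vanish for $\Re s\ge1$. In the first case the rightmost pole survives. In the second, $L(s,F)$ has a pole if $\Re z\le0$, and $L(s,\wt F)$ has a pole if $\Re z\ge0$. Each case contradicts the hypothesis.
\end{proof}

\end{document}
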